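\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}\def\hb{\mathcal{B}}\def\hc{\mathcal{C}}
\def\he{\mathcal{E}}\def\hf{\mathcal{F}}\def\hg{\mathcal{G}}
\def\hm{\mathcal{M}}\def\hht{\mathcal{T}}\def\hu{\mathcal{U}}
\def\hx{\mathcal{X}}\def\eps{\varepsilon}

\begin{document}
\title{\bf\Large The sturdiness of intersecting families and of families of odd diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sturdiness of $\hf\subset 2^{[n]}$ is the least number of members that contain one given point and avoid another. Frankl and Wang bounded it by $\binom{n-4}{k-3}$ for intersecting $k$-uniform families with $n\ge 36(k+6)$. For $n\ge 4k$ they conjectured extensions to $(2k-1)$-union families and to families of diameter $2k-1$. We prove all three bounds for $n\ge 3.99k$, provided that $n$ exceeds an absolute constant, and show that equality forces the triangle structure. In particular, both conjectures hold for all but finitely many pairs $(n,k)$.
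\end{abstract}

\section{Introduction}

For $\hf\subset 2^{[n]}$ and $P\subset X\subset[n]$, put
\[
\hf(P,X)=\{F\setminus X\colon F\in\hf,\ F\cap X=P\},
\]
regarded as a family on $[n]\setminus X$. We abbreviate $\hf(i)=\hf(\{i\},\{i\})$, $\hf(\bar i)=\hf(\emptyset,\{i\})$ and $\hf(j,\bar i)=\hf(\{j\},\{i,j\})$. The {\it sturdiness} and the {\it diversity} of $\hf$ are
\[
\beta(\hf)=\min_{i\ne j}|\hf(j,\bar i)|,\qquad \gamma(\hf)=\min_i|\hf(\bar i)|.
\]
The {\it diameter} of $\hf$ is the largest distance $|F\Delta F'|$ between two members. The family $\hf^c$ of complements has the same diameter and sturdiness as $\hf$. We write $\hf^{(k)}$ for the members of size $k$, and $\hb_r$ for all subsets of size at most $r$ of the current ground set.

For a 3-set $X$, the {\it triangle family} $\hht_X$ consists of the $k$-sets with at least two points in $X$. It is intersecting, and $\beta(\hht_X)=\binom{n-4}{k-3}$ for $n\ge2k$.

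\begin{thm}[Frankl and Wang \cite{FW}]\label{fw}
If $n\ge36(k+6)$, then every intersecting $\hf\subset\binom{[n]}k$ satisfies $\beta(\hf)\le\binom{n-4}{k-3}$.
\end{thm}

If $\hf\subset\binom{[n]}k$ is intersecting, then $\hf\cup\hb_{k-1}$ is {\it $(2k-1)$-union}: any two members cover at most $2k-1$ points. So its diameter is at most $2k-1$. Set
\[
\beta_0=\beta(\hht_X\cup\hb_{k-1})=\binom{n-4}{k-3}+\sum_{j=0}^{k-2}\binom{n-2}{j}.
\]

\begin{conj}[{\cite[Conjectures 6.1 and 6.2]{FW}}]\label{conj}
For $n\ge4k$, the bound $\beta(\hf)\le\beta_0$ holds (i) if $\hf$ is $(2k-1)$-union, and more generally (ii) if $\hf$ has diameter at most $2k-1$.
\end{conj}

In \cite{FW}, part (i) is proved for $n\ge\max\{4(k+1)^2,36(k+6)\}$, and (ii) is obtained with $\binom{n-3}{k-2}$ in place of $\binom{n-4}{k-3}$.

Theorem \ref{fw} rests on a diversity bound \cite{FW2}, whose range was recently extended.

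\begin{thm}[Zhang \cite{Z}]\label{zhang}
If $n\ge\max\{4k,6000\}$, then every intersecting $\hf\subset\binom{[n]}k$ satisfies $\gamma(\hf)\le\binom{n-3}{k-2}$.
\end{thm}

This does not directly extend Theorem \ref{fw}. Indeed, averaging turns $\beta(\hf)\ge\binom{n-4}{k-3}$ only into $\gamma(\hf)\ge\frac{k-2}k\binom{n-3}{k-2}$.

Our main results are the following. In both, $n_0$ is an absolute constant and $k\ge3$.

\begin{thm}\label{main}
Let $n\ge\max\{3.99k,n_0\}$ and let $\hf\subset\binom{[n]}k$ be intersecting. Then
\[
\beta(\hf)\le\binom{n-4}{k-3},
\]
and equality implies $\hf\subset\hht_X$ for some $X$.
\end{thm}

\begin{thm}\label{diam}
Let $n\ge\max\{3.99k,n_0\}$ and let $\hf\subset2^{[n]}$ have diameter at most $2k-1$. Then $\beta(\hf)\le\beta_0$. In case of equality, $\hf$ or $\hf^c$ is contained in $\hht_X\cup\hb_{k-1}$ for some $X$.
\end{thm}

Both bounds are attained. The constant $3.99$ cannot be lowered below $2+\sqrt3=3.73\ldots$, by the example of Huang \cite{Hu} analysed in \cite{FW}.

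For $\hu\subset2^{[m]}$ let $\mu_t(\hu)=\sum_{U\in\hu}t^{|U|}(1-t)^{m-|U|}$. The analytic part of the proof is a stability theorem for this measure.

\begin{thm}\label{biased}
Let $p=0.2507$ and $0\le\eps\le10^{-5}$. Let $\hu\subset2^{[n]}$ be a maximal intersecting family with $\mu_t(\hu(\bar i))\ge t^2-\eps$ for all $i$ and all $t\in[p,1/2]$. Then there is a 3-set $X$ such that $\mu_p(\hu(P,X))\le5\eps$ for all $P\subset X$ with $|P|\le1$.
\end{thm}

The proof of Theorem \ref{biased} follows Zhang's scheme. Lemma \ref{one} and Claim \ref{pair} are biased forms of Lemma 2.2 and Claim 2.1 of \cite{Z}, and the use of two comparison curves also comes from there. Lemma \ref{two} refines the idea of Claim 2.2 of \cite{Z} to an inequality valid for every pair of biases. Sections 4 and 5 pass from measure to sturdiness.

\section{Shadows and the biased measure}

We use the Kruskal--Katona theorem in the form of Lov\'asz \cite{L}: a family of $\binom y\ell$ sets of size $\ell$, with $y\ge\ell$ real, has at least $\binom yr$ sets in its shadow on level $r\le\ell$. For $y\le m$ the ratios $\frac{y-j}{m-j}$ decrease with $j$. Hence, for $0<\theta\le1$,
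\begin{equation}\label{KK}
\text{any }\theta\tbinom m\ell\text{ or more $\ell$-sets have at least }\theta^{r/\ell}\tbinom mr\text{ subsets of size }r.
\end{equation}
For an up-set $\hu$ and $0<t<q<1$ we have (see \cite[Theorem 2.38]{G})
\begin{equation}\label{BT}
\mu_t(\hu)\le\mu_q(\hu)^{\log t/\log q}.
\end{equation}

\begin{thm}[{Frankl and Kupavskii \cite[Theorem 3]{FK}}]
Let $m>2\ell\ge6$. If $\ha,\hc\subset\binom{[m]}\ell$ are cross-intersecting and both have more than $3\binom{m-3}{\ell-2}+\binom{m-3}{\ell-3}$ members, then $|\ha(\bar i)|,|\hc(\bar i)|\le\binom{m-4}{\ell-3}$ for some $i$.
\end{thm}

\begin{lem}\label{fk}
Let $0<t<1/2$ and $T(t)=3t^2-2t^3$. If $\ha,\hc\subset2^{[n]}$ are cross-intersecting and $\mu_t(\ha),\mu_t(\hc)>T(t)$, then $\mu_t(\ha(\bar i)),\mu_t(\hc(\bar i))\le t^3$ for some $i$.
\end{lem}
\begin{proof}
Apply the theorem to the $\lfloor tm\rfloor$-subsets of $[m]$ whose traces on $[n]$ lie in $\ha$ and in $\hc$, and let $m\to\infty$. The point obtained lies in $[n]$, because $T(t)>t^3$.
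\end{proof}

Let $\hu$ be a non-empty intersecting up-set. Write
\[
\mu(t)=\mu_t(\hu),\qquad a_i(t)=\mu_t(\hu(\bar i)),\qquad I_i(t)=\mu_t(\hu(i))-a_i(t).
\]
Then $\mu=a_i+tI_i$ and $\mu'=\sum_iI_i$, and the {\it influences} $I_i$ are non-negative. Let $f$ be the multilinear polynomial representing the indicator of $\hu$, and put $f_S(t)=\partial_Sf(t,\ldots,t)$.

Consider random sets $A\sim\mu_s$ and $A'\sim\mu_t$, coupled independently in each coordinate with covariance $\kappa$. Taylor expansion gives
\[
\Pr(A,A'\in\hu)=\sum_S\kappa^{|S|}f_S(s)f_S(t).
\]
For $s\le t\le1/2$ we may arrange either $A\subset A'$ or $A\cap A'=\emptyset$. Therefore
\begin{equation}\label{id}
\sum_S(s(1-t))^{|S|}f_S(s)f_S(t)=\mu(s),\qquad \sum_S(-st)^{|S|}f_S(s)f_S(t)=0.
\end{equation}
For $s=t$ these are the identities behind Friedgut's spectral method \cite{Fr}. Define
\[
E(t,m)=\frac{(3-t)m}{1-t}+\frac{(1-3t)m^2}{t^2(1-t)}.
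\]

\begin{lem}\label{one}
Let $0<t\le1/2$ and $H>0$. If $\mu'(t)\le L$ and $I_i(t)\le H$ for all $i$, then for every integer $\ell\ge0$,
\[
E(t,\mu(t))\le tL+\ell H^2+(L-\ell H)^2.
\]
\end{lem}
\begin{proof}
Put $q=1-t$, $r=t/q$ and $W_j=(tq)^j\sum_{|S|=j}f_S(t)^2$. By \eqref{id}, $\sum W_j=\mu$ and $\sum(-r)^jW_j=0$. Parseval's identity for the 0--1 functions $\partial_if$ gives $\sum jW_j=tq\mu'$. The numbers $c_j=(1+r)(j-2)-1+(-r)^{j-2}$ are non-negative for $j\ge2$, so
\[
t\mu'-(3+2r)\mu=\sum_jc_jW_j\ge c_0W_0+c_1W_1=\frac{1-3t}{t^2q}\mu^2-\sum_iI_i^2.
\]
By convexity, $\sum I_i^2\le\ell H^2+(L-\ell H)^2$ for $\ell=\lfloor L/H\rfloor$. This $\ell$ minimizes the right side over the integers.
\end{proof}

To compare two biases, put
\begin{equation}\label{Y}
x=\frac{1-t}t,\qquad Y=\frac{(1+x)x^2\mu}{1+(x^2-1)\mu},\qquad \Gamma=\frac{tY}{x}\cdot\frac{\mu'}{\mu}.
\end{equation}
For fixed $t$, the quantity $Y$ increases with $\mu$. Solving for $\mu$ and differentiating gives
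\begin{equation}\label{Gamma}
\mu=\frac{tY}{x^2-(x-1)Y},\qquad
\Gamma=\frac{Y(2+3x-2Y)-x(1+x)\,dY/dx}{x^2-(x-1)Y}.
\end{equation}

\begin{lem}\label{two}
Let $0<s<t\le1/2$ and $\lambda=1-\min_ia_i(s)/\mu(s)$. Then
\[
\lambda\Gamma(t)\ge\frac{1-\sqrt{Y(t)/Y(s)}}{1-\sqrt{x(t)/x(s)}}.
\]
\end{lem}
\begin{proof}
Let $v_j(t)$ be the vector $(t^jf_S(t)/\mu(t))_{|S|=j}$ and let $Q_j(x)=\frac{x^{j-2}-(-1)^j}{1+x}$. Subtracting $x(t)^2$ times the second identity in \eqref{id} from the first yields
\begin{equation}\label{Q}
\sum_{j\ge1}Q_j(x(t))\langle v_j(s),v_j(t)\rangle=\frac1{Y(t)}.
\end{equation}
This also holds for the pairs $(s,s)$ and $(t,t)$. We have $Q_1=1/x$, $Q_2=0$, $Q_3=1$ and $Q_{j+2}=Q_j+x^{j-2}(x-1)$. Thus $0\le Q_j(x(t))\le Q_j(x(s))$ for $j\ge2$. With $V=\langle v_1(s),v_1(t)\rangle$, the Cauchy--Schwarz inequality gives
\[
\frac V{\sqrt{x(s)x(t)}}+\sum_{j\ge2}Q_j(x(t))\langle v_j(s),v_j(t)\rangle\le\frac1{\sqrt{Y(s)Y(t)}}.
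\]
Subtract this from \eqref{Q}. The entries of $v_1(s)$ are at most $\lambda$, so $V\le\lambda t\mu'(t)/\mu(t)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{biased}}

For $t\in[1/4,1/2]$ put $q=1-t$ and $z=4t-1$, and define
\begin{align*}
d(t)&=t^2(1+q\xi),\qquad\text{where }\xi=-0.003+0.93z-0.023z^3,\\
b(t)&=t^2(1.495+1.1z-0.525z^2-0.17z^3+0.1z^4).
\end{align*}
Then $d(p)<p^2-10^{-5}$, $b(p)<1.4981p^2$ and $b(1/2)=1/2$. The functions $H_1=(T-d)/q$ and $H_2=(b-d)/t$ are positive.

\begin{lem}\label{curves}
On $[1/4,1/2]$,
\begin{align}
E(t,d)&>td'+5H_1^2+(d'-5H_1)^2,\label{c1}\\
E(t,b)&>tb'+7H_2^2+(b'-7H_2)^2.\label{c2}
\end{align}
\end{lem}
\begin{proof}
The expansions below are rounded to the last digit shown. The difference of the two sides of \eqref{c1}, multiplied by $1000/t^2$, is
\begin{multline*}
6.65-55.94z+172.44z^2-27.53z^3-136.46z^4\\
+54.65z^5-5.26z^6+0.40z^7-0.10z^8.
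\end{multline*}
On $[0,1]$ this is at least $R(z)=6.6-56z+172z^2-28z^3-137z^4+49z^5$. On $[0,1/2]$ we have $R\ge6.6-56z+129z^2>0$. On $[1/2,1]$, $R$ is concave and positive at both ends.

The difference in \eqref{c2}, multiplied by $4q/t^2$, is
\begin{multline*}
0.10406+0.29587z-1.08297z^2-0.50040z^3+3.05970z^4\\
-1.33871z^5-1.42964z^6+1.24903z^7-0.36081z^8+0.03575z^9.
\end{multline*}
Its coefficients in the basis $\binom9jz^j(1-z)^{9-j}$, $0\le j\le9$, are
\[
0.104,\ 0.137,\ 0.140,\ 0.106,\ 0.056,\ 0.019,\ 0.014,\ 0.036,\ 0.057,\ 0.032,
\]
and all of them are positive.
\end{proof}

Let $\hu$ be as in Theorem \ref{biased}. By maximality it is an up-set with $\mu(1/2)=1/2$. Suppose that the required $X$ does not exist.

\begin{claim}\label{pair}
Let $p\le t<1/2$ and suppose that $\min_ia_i(t)\ge d(t)$. Then for all $i\ne j$, one of $\hu(i,\bar j)$ and $\hu(j,\bar i)$ has $\mu_t$-measure at most $T(t)$.
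\end{claim}
\begin{proof}
Suppose that this fails for the points $1,2$. Let $3$ be the point supplied by Lemma \ref{fk}, and let $X=[3]$. For $i\in X$ put
\[
u_0=\mu_t(\hu(\emptyset,X)),\quad u_i=\mu_t(\hu(\{i\},X)),\quad y_i=1-\mu_t(\hu(X\setminus\{i\},X)).
\]
Then $u_0\le u_i$ and $u_1,u_2\le t^3$. From $t(1-y_2)+qu_1>T=t(1-q^3)+qt^3$ we get $y_2<q^3$, and likewise $y_1<q^3$.

Let $\eta=\min_ia_i(t)-t^2$. Then $\eta\ge t^2q\xi>t^2q(3t-1)$. For $\{i,j,l\}=X$, expanding $a_i$ gives
\begin{equation}\label{triple}
\eta\le-t^2y_i+tq(u_j+u_l)+q^2u_0.
\end{equation}
Taking $i=3$ shows that $y_3<q^3$ too. The intersecting property gives $\mu_q(\hu(\{i\},X))\le y_i$, so \eqref{BT} yields $u_i\le(t/q)^3y_i$. Summing \eqref{triple}, we obtain
\[
3\eta\le\frac{t^2(3t-1)}{q^2}(y_1+y_2+y_3).
\]
For $t\ge1/3$ this contradicts $\eta>t^2q(3t-1)$. For $t<1/3$ it forces $\xi\le0$, and hence $t<0.251$. Now $\eta\ge-\eps$ gives $u_i\le\frac{3\eps t}{q(1-3t)}\le5\eps$. The sections are up-sets, so their $\mu_p$-measures are at most $5\eps$ as well. This contradicts our assumption.
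\end{proof}

\begin{claim}\label{upper}
$\mu(p)<1.4981p^2$.
\end{claim}
\begin{proof}
We first show that $\min_ia_i\ge d$ on $[p,1/2]$. The inequality is strict at $p$. Suppose that equality first occurs at $t<1/2$, for the index $i$. Then $a_i'(t)\le d'(t)$. For $j\ne i$, the inequality $a_i\le a_j$ means that $\mu_t(\hu(j,\bar i))\le\mu_t(\hu(i,\bar j))$. By Claim \ref{pair}, the influence of $j$ in $\hu(\bar i)$ is therefore
\[
\frac{\mu_t(\hu(j,\bar i))-a_i}{q}\le H_1.
\]
Lemma \ref{one}, applied to $\hu(\bar i)$, contradicts \eqref{c1}.

Consequently $I_i\le(\mu-d)/t$ throughout. If $\mu(p)>b(p)$, take the first $t\in(p,1/2]$ with $\mu(t)=b(t)$. There $\mu'\le b'$ and $I_i\le H_2$, so Lemma \ref{one} contradicts \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{biased}]
Put $\tau=Y(p)^{-1/2}$ and $g=\sqrt{x(p)}=1.72882\ldots$. By \eqref{Y},
\[
\frac{p^2}{\mu(p)}=\frac{(1-p)^2}p\tau^2-(1-2p).
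\]
Since $p^2-\eps\le\mu(p)<1.4981p^2$, we obtain $0.7215<\tau<1$ and
\begin{equation}\label{lam}
0\le\lambda:=1-\min_i\frac{a_i(p)}{\mu(p)}\le1.4988-2.2395\tau^2.
\end{equation}
Let $c=(\tau^{-1}-1)/(g-1)$, so that $0<c<0.54$. Put $Y_*=(1+c(\sqrt x-1))^2$, and define $\mu_*$ and $\Gamma_*$ from $Y_*$ by \eqref{Gamma}.

The ratio $\mu/\mu_*$ equals $1$ at $p$ and at $1/2$. It thus attains its minimum on $[p,1/2]$ at some $t>p$. At this point $Y\le Y_*$ and $\mu'/\mu\le\mu_*'/\mu_*$. Lemma \ref{two} gives
\begin{equation}\label{low}
\lambda\Gamma_*(t)\ge\frac{1-\sqrt{Y_*(t)/Y_*(p)}}{1-\sqrt{x(t)/x(p)}}=cg\tau\ge2.372(1-\tau).
\end{equation}

We next bound $\Gamma_*$. Write $e=\sqrt x-1\in[0,1]$. The denominator in \eqref{Gamma} becomes
\[
N=1+2e+(5-4c)e^2+(4-2c-2c^2)e^3+(1-c^2)e^4,
\]
and expansion gives
\begin{multline*}
\frac{(3-2c-\Gamma_*)N}{1-c}=-2ce+(12-19c)e^2\\+(12-7c-12c^2)e^3+(1+c)(3-2c-2c^2)e^4.
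\end{multline*}
After adding $0.08N$, the right side is at least $0.08-0.92e+1.96e^2+4.9e^3$. This convex function lies above its tangent at $0.15$, which is $0.002825-0.00125e>0$. Hence
\[
\Gamma_*\le3.08-2.08c\le5.934-2.8539/\tau.
\]
Together with \eqref{lam} and \eqref{low}, this yields
\[
(1.4988-2.2395\tau^2)(5.934-2.8539/\tau)\ge2.372(1-\tau).
\]
At $\tau=0.7215$ the left side is below $0.659$ and the right side is above $0.660$. From there on, as long as its first factor is non-negative, the left side has derivative at most $-3.2\cdot1.97+0.334\cdot5.5<-4$. So the inequality is false, a contradiction.
\end{proof}

\section{Stability and families close to a ball}

From now on we consider sequences of families with $n\to\infty$ and $3\le k\le n/3.99$, passing to subsequences when convenient. ``Almost all'' means a proportion $1-o(1)$. Put $s=k-1$ and $D=\binom{n-3}{k-2}$.

\begin{thm}[{Frankl and Wang, see \cite[Theorems 3.3 and 3.4]{FW}}]\label{sparse}
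Let $\hg\subset\binom{[n]}k$ be intersecting and $n>36k$. Then $\gamma(\hg)=(1-\delta)D$ with $\delta\ge0$. If $n(1-\delta)\ge36k$, then $|\hg\setminus\hht_X|\le18\delta\binom{n-33}{k-33}$ for some $X$.
\end{thm}

\begin{prop}\label{stab}
If $\hg\subset\binom{[n]}k$ is intersecting and $\gamma(\hg)\ge(1-o(1))D$, then $|\hg\setminus\hht_X|=o(D)$ for some $X$. Consequently, all intersecting $k$-uniform families have diversity at most $(1+o(1))D$.
\end{prop}
\begin{proof}
By Theorem \ref{sparse} we may assume that $n\le40k$, so $\binom nk=O(D)$. Extend $\hg$ to a maximal intersecting $\hu\subset2^{[n]}$. By \eqref{KK} applied to complements, $\hu(\bar i)$ has at least $(1-o(1))\binom{n-3}{j-2}$ members of each size $j\ge k$. As $p>1/3.99$, it follows that uniformly in $i$ and in $t\in[p,1/2]$,
\[
\mu_t(\hu(\bar i))\ge(1-o(1))t^2\Pr(\mathrm{Bin}(n-3,t)\ge k-2)=t^2-o(1).
\]
Theorem \ref{biased} gives $X$ with $\mu_p(\hu(P,X))=o(1)$ for $|P|\le1$. The layer densities of an up-set are non-decreasing, so these sections have density $o(1)$ on layers $k-1$ and $k$.
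\end{proof}

In the next two lemmas, $N$ is large, $1\le r\le0.251N$ and $|r-r'|\le1$. The families $\ha,\hc\subset2^{[N]}$ satisfy $|A\Delta C|\le r+r'$ for all $A\in\ha$ and $C\in\hc$.

\begin{lem}\label{harper}
With $K=\binom{N-1+r-r'}r$, we have
\[
|\hb_r\setminus\ha|^2\ge K\min\{K,|\hc\setminus\hb_{r'}|\}.
\]
\end{lem}
\begin{proof}
We may assume that $|\hc\setminus\hb_{r'}|=\theta K$ with $0<\theta\le1$. Put $\ell=N-r'-1$, so that $K=\binom{\ell+r}\ell$. The $(\ell-r)$-neighbourhood of $(\hb_{r'}\cup\hc)^c$ avoids $\ha\cap\hb_r$.

By Harper's theorem \cite{H}, among families of this size the smallest such neighbourhood is attained by all sets of size greater than $\ell$ together with $\theta K$ suitable $\ell$-sets. By \eqref{KK}, that neighbourhood contains at least $\theta^{r/\ell}K\ge\sqrt\theta K$ sets of size $r$, besides all larger sets. Thus $|\hb_r\setminus\ha|\ge\sqrt\theta K$.
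\end{proof}

Summing degrees leads to the weight $w(\ha)=\sum_{A\in\ha}|A|$.

\begin{lem}\label{weight}
If $\ha$ contains almost all $r$-sets, then $w(\hc\setminus\hb_{r'})\le o(1)\,w(\hb_r\setminus\ha)$.
\end{lem}
\begin{proof}
The mean distance from $C\in\hc$ to an $r$-set is $r+|C|(1-2r/N)$, and it is at most $r+r'+o(r)$. Hence $|C|\le2.1r+3$.

Let $\hm\subset\hb_r\setminus\ha$ consist of the sets in $\hb_r$ at distance more than $r+r'$ from some $C\in\hc$. A member of size $j<r$ stays in $\hm$ when we add a new point outside the corresponding $C$. There are at least $N/5$ such points, so
\[
|\hm^{(j)}|\le\frac{5(j+1)}N|\hm^{(j+1)}|.
\]
The factor is always at most $2$, and the layers of $\hb_r$ shrink geometrically below $r$. Therefore $|\hm^{(r)}|=o(K)$ implies $|\hm|=o(K)$. For $j<r/4$ the factor is at most $1/2$, whence $w(\hm)\ge r|\hm|/8$.

Lemma \ref{harper}, applied to $\hb_r\setminus\hm$ and $\hc$, gives $|\hc\setminus\hb_{r'}|\le o(1)|\hm|$. Since $|C|=O(r)$ on $\hc$, the assertion follows.
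\end{proof}

\begin{lem}\label{local}
Let $\hf$ have diameter at most $2s+1$ and $\beta(\hf)\ge\beta_0$. Let $X$ be a 3-set. Suppose that $\hf(\emptyset,X)$ contains almost all $s$-sets, and that $\hf(P,X)$ contains almost all $(s-1)$-sets whenever $|P|=2$. Then $\hf\subset\hht_X\cup\hb_s$ for large $n$.
\end{lem}
\begin{proof}
The section of $\hht_X\cup\hb_s$ at $P$ is the ball of radius $s,s-1,s-1,s-2$ for $|P|=0,1,2,3$, respectively. Let $e_P$ be the weight of the members of $\hf(P,X)$ outside this ball. Let $m_P$ be the weight of the sets of the ball missing from $\hf(P,X)$. Summing $|\hf(j,\bar i)|\ge\beta_0$ over $i\in X$ and $j\notin X$ gives
\begin{equation}\label{sum}
\sum_{|P|\le2}(3-|P|)(e_P-m_P)\ge0.
\end{equation}
Let $|P|=2$. Distances between $\hf(P,X)$ and $\hf(X\setminus P,X)$ are at most $2s-2$. Those between $\hf(P,X)$ and $\hf(\emptyset,X)$ are at most $2s-1$. By Lemma \ref{weight},
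\[
e_{X\setminus P}\le o(1)m_P,\qquad e_\emptyset\le o(1)m_P,\qquad e_P\le o(1)m_\emptyset.
\]
So \eqref{sum} forces $e_P=m_P=0$ for all $|P|\le2$. In particular $\hf(\emptyset,X)$ contains every $s$-set. The diameter condition then gives $\hf(X,X)\subset\hb_{s-2}$.
\end{proof}

A family of small diameter need not consist of small sets, and the last lemma helps to locate it. Its proof uses a sequential coupling in the spirit of Marton \cite{M}, and the standard device of conditioning on a few random coordinates. Let $h$ be the binary entropy function, with natural logarithms.

\begin{lem}\label{entropy}
Suppose that $s/n\to\alpha>0$ and that $\hf$ has diameter at most $2s+1$. Let $A$ be a random member of $\hf$ with entropy at least $nh(\alpha)-o(n)$. Then for almost all $i$, $\Pr(i\in A)$ is within $o(1)$ of $\alpha$ or of $1-\alpha$.
\end{lem}
\begin{proof}
Expose the points in a uniformly random order $i_1,\ldots,i_n$. Let $u_j$ be the probability of $i_j\in A$ given the order and the first $j-1$ outcomes, and put $\bar u_j=\min\{u_j,1-u_j\}$. Let $J$ be uniform in $[n]$. All limits below are in probability.

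Generate two copies $A,A'$ step by step in the same order. At step $j$ we can make them disagree with probability
\[
\min\{u_j+u_j',\,2-u_j-u_j'\}\ge\bar u_j+\bar u_j'.
\]
The diameter bound gives $\mathbb E\bar u_J\le\alpha+o(1)$, while the chain rule gives $\mathbb Eh(\bar u_J)\ge h(\alpha)-o(1)$. By strict concavity, $\bar u_J\to\alpha$.

The numbers $h_j=\mathbb Eh(u_j)$ are non-increasing, and we can now choose $m=o(n)$ with $h_{m+1}\le h(\alpha)+o(1)$. For $j>m$, let $v_j$ be the probability of $i_j\in A$ given the order and only the first $m$ outcomes. Since $h''\le-4$, we have $2\mathbb E(u_j-v_j)^2\le h_{m+1}-h_j$. Thus $u_J-v_J\to0$.

Run the coupling again, with the first $m$ steps independent. If one of $u_j,u_j'$ is near $\alpha$ and the other is near $1-\alpha$, the probability of disagreement is near $1$ rather than $2\alpha$. So the diameter bound forces $u_J-u_J'\to0$, and hence $v_J-v_J'\to0$. Given the order and $J$, the variables $v_J,v_J'$ are independent and identically distributed, with mean $\Pr(i\in A)$ for $i=i_J$. They therefore concentrate at this mean, which proves the lemma.
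\end{proof}

\section{Proof of Theorems \ref{main} and \ref{diam}}

The {\it down-compression} at $j$ replaces each member $F\ni j$ by $F\setminus\{j\}$, unless that set is already present. It does not increase the diameter \cite{K}, and it does not decrease any $|\hf(\bar i)|$. We also need two classical bounds. A family of diameter at most $2s+1<n$ has at most $2|\hb_s|$ members (Kleitman \cite{K}). A $t$-intersecting family in $\binom{[m]}\ell$ with $m>2\ell-t$ has at most $\binom m{\ell-t}$ members (Frankl \cite{F78}).

\begin{proof}[Proof of Theorem \ref{diam}]
Consider a sequence of families $\hf$ with $n\to\infty$, diameter at most $2s+1$ and $\beta(\hf)\ge\beta_0$. It suffices to verify the hypotheses of Lemma \ref{local} for $\hf$ or $\hf^c$ along a subsequence. We may assume that $s/n\to\alpha$, and that $k$ is constant or tends to infinity.

Suppose first that $\alpha=0$. After complementing, some $C\in\hf$ has $|C|\le n/2$. Summing $|\hf(j,\bar i)|$ over $j\notin C\cup\{i\}$ gives $(2s+1)|\hf(\bar i)|\ge(n/2-1)\binom{n-2}{s-1}$. Hence
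\begin{equation}\label{rough}
\gamma(\hf)=\Omega\left(\binom ns\right).
\end{equation}
For $\alpha>0$, \eqref{rough} is immediate from $\gamma(\hf)\ge\beta_0$.

\medskip
{\bf Case 1.} $k$ is constant.
\medskip

Call $Z$ a {\it centre} if $Z\Delta P\in\hf$ for $3s+2$ pairwise disjoint $s$-sets $P$. For $F\in\hf$ we have $|F\Delta Z|\le3s+1$, so one of these $P$ avoids $F\Delta Z$. Thus $|F\Delta Z|\le s+1$. Applying this to the members around a second centre shows that two centres have distance at most $1$. So there are at most two centres, and they are nested.

Fix $i$ and $C\in\hf(\bar i)$. The sets $F\Delta C$ with $F\in\hf(\bar i)$ have bounded size, and there are $\Omega(n^s)$ of them. A uniform family of bounded rank with no sunflower of $3s+2$ petals of size at least $s$ has $O(n^{s-1})$ members. Indeed, as in the Erd\H os--Rado argument, one passes repeatedly to the largest link at a point of a maximal matching. So such a sunflower exists. By the diameter condition its petals have size exactly $s$, and it gives a centre avoiding $i$.

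As $i$ was arbitrary, $\emptyset$ is a centre, and $\hf\subset\hb_k$. We may thus assume that $\hf=\hg\cup\hb_s$, where $\hg\subset\binom{[n]}k$ is intersecting and $\beta(\hg)\ge\binom{n-4}{k-3}$. Then $\gamma(\hg)\ge D/3$, and Theorem \ref{sparse} gives $|\hg\setminus\hht_X|=o(n^{k-3})$ for some $X$. For $i\in X$, summing $|\hg(j,\bar i)|$ over $j\notin X$ shows that $|\hg(X\setminus\{i\},X)|\ge(1-o(1))D$. So Lemma \ref{local} applies.

\medskip
{\bf Case 2.} $k\to\infty$. Put $K=\binom{n-3}s$.

\begin{claim}
After complementing if necessary,
\begin{equation}\label{big}
\gamma(\hf)\ge\sum_{j=0}^s\binom{n-1}j+D-o(K).
\end{equation}
\end{claim}
\begin{proof}
Up to $o(K)$, the right side equals $n\beta_0/s$. Choose $i$ with $|\hf(\bar i)|=\gamma(\hf)$, and let $\pi_j=|\hf(j,\bar i)|/|\hf(\bar i)|$ for $j\ne i$. It suffices to find $j$ with $\pi_j\le(1+o(1))s/n$.

Let $\alpha=0$. For any $C\in\hf$ we have $\sum_{j\in C}|\hf(\bar j)|\le(2s+1)|\hf|$. So $|C|=O(s)$, by \eqref{rough} and Kleitman's bound. Thus only $O(s)$ of the $\pi_j$ exceed $1/2$. The mean distance in $\hf(\bar i)$ is $2\sum_j\pi_j(1-\pi_j)\le2s+1$, and averaging gives the required $j$.

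Let $\alpha>0$. Apply Lemma \ref{entropy} to the uniform distributions on $\hf$ and on $\hf(\bar i)$, and to their average. After complementing, at least $n/3$ points have frequency $\alpha+o(1)$ in $\hf$. Only $o(n)$ points have frequency near $1/2$ under the average. Hence almost all of these $n/3$ points satisfy $\pi_j=\alpha+o(1)$.
\end{proof}

Compress $\hf$ repeatedly until it becomes a down-set. Every family $\he$ along the way has diameter at most $2s+1$ and satisfies \eqref{big}. Its layer $\he^{(k)}$ is intersecting. Choose a point $i$ of maximum degree in this layer and put, on the ground set $[n]\setminus\{i\}$,
\[
\hm=\hb_s\setminus\he(\bar i),\qquad\hx=\he(\bar i)\setminus\hb_k.
\]
By \eqref{big} and Proposition \ref{stab}, $|\hm|\le|\hx|+o(K)$.

Call $\he$ {\it good} if $|\hx|\le0.95K$. In that case Lemma \ref{harper} gives $|\hm|\ge\sqrt{K|\hx|}\ge|\hx|/\sqrt{0.95}$, so $|\hm|$ and $|\hx|$ are $o(K)$. Applying Lemma \ref{harper} also to $\he(\bar i)$ and $\he(i)$, with $r=r'=s$, we conclude that
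\begin{equation}\label{good}
|\hm|=o(K)\quad\text{and}\quad|\he\setminus\hb_k|=o(K)\qquad\text{for good }\he.
\end{equation}
These estimates are uniform over all stages. We can therefore undo the compressions one at a time without accumulating errors, an idea used by Keevash and Long \cite{KL}.

\begin{claim}
$\hf$ is good.
\end{claim}
\begin{proof}
The final down-set is $(2s+1)$-union, so its members of size $s+j$ are $(2j-1)$-intersecting. It is good, because Frankl's bound gives
\[
|\hx|\le\sum_{j\ge2}\binom{n-1}{s+1-j}\le\left(\frac{\alpha}{(1-2\alpha)(1-\alpha)^2}+o(1)\right)K<0.9K.
\]

Now let $\he'$ be the compression of $\he$ at $j$. Suppose that $\he'$ is good, with chosen point $i'$, and that $\he$ is not. Then $j\ne i$, since otherwise $\hx\subset\he'\setminus\hb_k$. By \eqref{good} for $\he'$, only $o(K)$ members of $\he$ have size above $k+1$. Hence $|\hx^{(k+1)}|\ge0.9K$. Lemma \ref{harper}, applied to $\hb_{s-1}\cup\he(\bar i)^{(s)}$ and $\hx^{(k+1)}$, gives $|\hm^{(s)}|\ge0.9K$.

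On the other hand, let $A\in\hm^{(s)}$. If $A\notin\he'$, then $i'\in A$, with $o(K)$ exceptions. If $A\in\he'$, then $A\cup\{j\}$ is a member of $\he^{(k)}$ avoiding $i$. Therefore
\[
|\hm^{(s)}|\le\binom{n-2}{s-1}+D+o(K)=\left(\frac\alpha{(1-\alpha)^2}+\frac\alpha{1-\alpha}+o(1)\right)K<0.8K,
\]
a contradiction. The claim follows by backward induction.
\end{proof}

Now take $\he=\hf$ and $\hg=\hf^{(k)}$. By \eqref{good} and Lemma \ref{weight}, $w(\hx)\le w(\hm)$. Hence
\[
(n-1)\beta_0\le w(\hf(\bar i))\le(n-1)\sum_{j=0}^{s-1}\binom{n-2}j+k\gamma(\hg).
\]
This gives $\gamma(\hg)\ge(1-2/k)D$. By Proposition \ref{stab}, $|\hg\setminus\hht_X|=o(D)$ for some $X$. Consequently $|\hg(P,X)|\ge(1-o(1))D$ for each pair $P\subset X$.

Each point outside $X$ is avoided by more than $2D$ members of $\hg$, so $i\in X$. By \eqref{good}, $\hf(\emptyset,X)$ contains almost all $s$-sets. Lemma \ref{local} completes the proof.
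\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{diam} to $\hf\cup\hb_{k-1}$, whose sturdiness is $\beta(\hf)+\sum_{j\le k-2}\binom{n-2}j$. Its family of complements contains $[n]$, so equality forces $\hf\subset\hht_X$.
\end{proof}

\section{Concluding Remarks}

Conjecture \ref{conj} is trivial for $k=1$. For $k=2$ and large $n$, Case 1 reduces it to the fact that an intersecting graph has sturdiness $0$. Thus Theorem \ref{diam} leaves only finitely many pairs $(n,k)$ in either part of the conjecture. We have not computed $n_0$, and these pairs remain open.

We have also not determined the optimal constant in Theorems \ref{main} and \ref{diam}, which lies between $2+\sqrt3$ and $3.99$. Lemmas \ref{one} and \ref{two} are not tight for Huang's example, so reaching the lower value seems to need a further idea.

\begin{conj}
For every $c>2+\sqrt3$, the conclusion of Theorem \ref{diam} holds for $n\ge\max\{ck,n_0(c)\}$.
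\end{conj}

\end{document}
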